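# Which toral rotations have Markov partitions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labbé found Markov partitions for golden-mean $\mathbb Z^2$-rotations and asked which rotations have one. We prove that a free minimal $\mathbb Z^d$-rotation of a torus, $d\ge2$, has a Markov partition if and only if its translation vectors are computable. The partition can be chosen with boundary of measure zero, so every such rotation is measurably isomorphic to a minimal, uniquely ergodic shift of finite type. We also prove that a minimal $\mathbb Z^2$-rotation of the 2-torus has a *polygonal* Markov partition if and only if it is defined over a real quadratic field.

## 1. Introduction

A real $m\times d$ matrix $A$ defines an action $R_A$ of $\mathbb Z^d$ on $\mathbb T^m=\mathbb R^m/\mathbb Z^m$ by $z\mapsto z+An$. Throughout, $m\ge1$ and $|\cdot|$ is the sup norm.

A *topological partition* $\mathcal P=\{P_i\}$ is a finite family of disjoint open sets with dense union. A pattern $p$ on a finite set $F\subset\mathbb Z^d$ is *allowed* if $\bigcap_{n\in F}(P_{p(n)}-An)\neq\emptyset$. Let $X_{\mathcal P}$ be the subshift of configurations all of whose patterns are allowed, and put
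$$C_r(x)=\bigcap_{|n|\le r}(P_{x(n)}-An).$$
Following Labbé [L1], $\mathcal P$ is a *Markov partition* if $X_{\mathcal P}$ is a shift of finite type (SFT) and $\bigcap_r\overline{C_r(x)}$ is a single point for every $x\in X_{\mathcal P}$.

Labbé found such partitions while studying the Jeandel–Rao tiles. He posed the problem of characterizing the partitions and rotations for which this occurs, and suggested that it might require algebraic numbers. We determine the rotations.

**Theorem A.** *Let $d\ge2$ and let $R_A$ be minimal and free. The following are equivalent.*

1. *The entries of $A$ are computable real numbers.*
2. *$R_A$ has a Markov partition whose atoms have boundaries of measure zero.*
3. *$R_A$ has a Markov partition.*
4. *$R_A$ is a topological factor of an SFT.*

*The SFT constructed for (2) is minimal, uniquely ergodic and measurably isomorphic to $R_A$, and its maximal equicontinuous factor is $R_A$.*

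For $d=2$, freeness is necessary (§2). So **a minimal $\mathbb Z^2$-rotation of any torus has a Markov partition exactly when it is free and computable.** An example is the action $z\mapsto z+n_1e+n_2e^2$ on the circle.

Taking the rows of $A$ to be a basis of a given group gives a Halmos–von Neumann theorem for SFTs.

**Corollary.** *Let $d\ge2$. A finitely generated, torsion-free, dense subgroup of $\mathbb T^d$ is the eigenvalue group of a minimal, uniquely ergodic SFT with pure point spectrum and continuous eigenfunctions if and only if its elements are computable.*

Call a partition of $\mathbb T^2$ *polygonal* if each atom is a finite union of polygons, up to finitely many segments. This is the setting of the examples in [L1].

**Theorem B.** *A minimal $\mathbb Z^2$-rotation $R_A$ of $\mathbb T^2$ has a polygonal Markov partition if and only if all entries of $A$ lie in one real quadratic field.*

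Thus $z\mapsto z+\sqrt[3]{2}\,n$ has a Markov partition on $\mathbb T^2$, but no polygonal one.

### Previous results

Markov partitions were constructed for the golden-mean rotations behind the Jeandel–Rao tiles [L1, L2], for metallic means [L3], and for the hat tilings [LS]. Kari, Labbé and Mostert [KLM] and Akiyama, Hamada and Ito [AHI] constructed aperiodic tile sets realizing arbitrary quadratic stripe densities or slopes. Mozes's theorem [Mo] gives SFT covers of substitution systems. To my knowledge, no Markov partition was known for a free minimal rotation with a transcendental entry.

Fernique and Sablik [FS] proved that a slope is enforced by colored *weak* local rules exactly when it is computable. Related simulation theorems appear in [DRS, DR, CGPV]. These results realize a system as a factor of an SFT that also carries a computation and its scaffolding. The equivalence (1)⇔(4) is of that kind, and I do not claim it as new. The new implication is (1)⇒(2). It requires the entire tiling, computation included, to be almost surely a function of the point of the torus. It also requires that the local rules admit no tilings other than limits of these.

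The antecedents of Theorem B concern local rules for canonical projection tilings: see Levitov [Lev], Le, Piunikhin and Sadov [LPS], Le [Le], and Bédaride and Fernique [BF]. The last paper shows that planar octagonal tilings with weak local rules have quadratic slope. Theorem B allows arbitrary polygonal partitions and gives an exact SFT for every minimal quadratic rotation.

### Method

We use the self-simulating tilings of Durand, Romashchenko and Shen [DRS]. Their usual periodic hierarchy creates an odometer factor, which we must avoid. We replace it by a hierarchy of nearly periodic grids coming from eigenfunctions of the rotation. For minimality we adapt the device of Durand and Romashchenko [DR] of copying local patterns into reserved slots.

In Theorem B, the flip and deformation arguments go back to [Lev, Le]. The use of three families of Sturmian lines is related to [AHI].

## 2. Reduction of Theorem A

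Let $R_A$ be minimal. Orbits visit any nonempty open set with uniformly bounded gaps, so $X_{\mathcal P}$ is minimal for every $\mathcal P$.

If $\mathcal P$ is Markov, compactness shows that $\operatorname{diam}C_r(x)\to0$ uniformly in $x$. Hence $x\mapsto\bigcap_r\overline{C_r(x)}$ is a factor map. This proves (3)⇒(4), and shows that $X_{\mathcal P}$ has no finite orbit. If $An\in\mathbb Z^m$, all configurations have period $n$. A $\mathbb Z^2$-SFT containing a configuration with a nonzero period has a finite orbit. So for $d=2$, a Markov partition forces freeness.

**(4)⇒(1).** Let $f:X\to\mathbb T^m$ be a factor map from an SFT, and let $\sigma$ be the shift by $e_i$. Choose a continuous $\eta:X\to[-\frac1{10},\frac1{10}]$ such that $f_j+\eta$ is locally constant with values in $\mathbb Q/\mathbb Z$. Then $\psi=A_{ji}+\eta\circ\sigma-\eta$ is locally constant and rational, so it is given by a finite table. The sum $\sum_{l<n}\psi\circ\sigma^l$ is within $1/5$ of $nA_{ji}$.

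Extend the table arbitrarily to all patterns. Search for a box such that the values of this sum on all locally admissible patterns on the box differ by at most $2/5$. The search ends by compactness, and any of these values is within $1$ of $nA_{ji}$. So $A_{ji}$ is computable.

Since (2)⇒(3) is trivial, it remains to prove (1)⇒(2). Sections 3–7 prove the following.

**Proposition 1.** *Let $d\ge2$, let $A$ be computable, and let $R_A$ be minimal and free. There are a minimal SFT $X$ and a factor map $f:X\to\mathbb T^m$ onto $R_A$ such that almost every fiber is a single point.*

Assume this. For each symbol $i$ occurring in $X$, put
$$P_i=\mathbb T^m\setminus f(\{x:x(0)\ne i\}).$$
These sets are open and disjoint, and their union has full measure. So they form a topological partition with null boundaries.

Every allowed pattern occurs in $X$. Conversely, by minimality, every pattern of $X$ occurs in a configuration that is alone in its fiber, and is therefore allowed. Thus $X_{\mathcal P}=X$. The set $\overline{C_r(x)}$ lies in the image of the $r$-cylinder of $x$, so these sets shrink to $f(x)$. This proves (2).

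Every invariant measure on $X$ projects to Haar measure, so it is carried by the singleton fibers. This gives unique ergodicity and the isomorphism. Finally, an equicontinuous factor of a minimal system with a singleton fiber is the maximal one [L1, Lemma 2.1].

## 3. Scales

Let $L$ be a large integer, fixed in §4.4. Put
$$b_0=2^L,\quad b_{k+1}=b_k^{(k+L)^2},\qquad \varepsilon_k=b_k^{-1},\quad n_k=b_{k+2},\quad W_k=b_{k+4},\quad N_k=W_k^{10}.$$
Constants in $O(\cdot)$ depend only on $d$ and $m$, and logarithms are binary. For large $L$, uniformly in $k$, any quantity $b_k^{O(k+1)}$ is negligible compared with $\sqrt{b_{k+1}}$, and $\log N_k\le b_k$.

### 3.1 Cross-sections

Let $H=\mathbb T^{d+m}$, and define $\phi:\mathbb R^d\to H$ by $\phi(t)=(t,At)$. This map is injective by freeness and has dense image by minimality. Restriction along $\phi$ identifies the characters of $H$ with the group of row vectors
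$$M=\{p+qA:\ p\in\mathbb Z^d,\ q\in\mathbb Z^m\}.$$
The annihilator of $M$ is $\ker\phi=0$, so $M$ is dense in $\mathbb R^d$.

We shall choose invertible $d\times d$ matrices $B_0=I,B_1,\dots$ with rows in $M$. The rows of $B_k$ define a homomorphism $\theta_k:H\to\mathbb T^d$. Put
$$H_k=\ker\theta_k,\qquad a_k(t)=\phi(B_k^{-1}t),\qquad D_k=B_kB_{k+1}^{-1}.$$
Then $\theta_k(a_k(t))=t\bmod\mathbb Z^d$ and $a_{k+1}(t)=a_k(D_kt)$. It follows that $H=H_k+a_k(\mathbb R^d)$ and that $a_k(\mathbb Z^d)$ is dense in $H_k$. Translation by $a_0(\mathbb Z^d)$ on $H_0=\mathbb T^m$ is $R_A$.

Let $\|\cdot\|_0$ be the sup-norm distance to zero on $H_0$. Define group norms on $H$ by
$$\|h\|_{k+1}=\min\{\max(\|h'\|_k,|t|):\ h=h'+a_k(t),\ h'\in H_k\}.$$
They induce the usual topology and are bounded by $1/2$. Hence
$$\|h'+a_k(t)\|_{k+1}=\max(\|h'\|_k,|t|)\qquad(h'\in H_k,\ |t|\le\tfrac12).\tag{1}$$
We give $H_k$ the norm $\|\cdot\|_k$. By induction, for every positive integer $b$, it is a union of $b^{m+dk}$ sets of diameter at most $1/b$.

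The norm $\|\cdot\|_{k+1}$ does not depend on $B_{k+1}$. Choose $B_{k+1}$ so that

- **(B1)** $|D_ke_i-N_ke_i|<\varepsilon_{k+1}$ for all $i$;
- **(B2)** the open $\|\cdot\|_{k+1}$-balls of radius $\varepsilon_{k+1}$ around the points of $a_{k+1}(\mathbb Z^d)$ cover $H$.

Both conditions make sense for real matrices $B_{k+1}$, and both are open. By Kronecker's theorem, (B2) holds unless $\lambda B_{k+1}^{-1}\in\mathbb Z^d$ for some nonzero $\lambda\in M$. It therefore holds for almost every matrix. Since $M$ is dense, the choice is possible.

### 3.2 Tables

Choose a finite set $S_k\subset a_k(\mathbb Z^d)$ whose points are more than $\varepsilon_k$ apart and whose open $2\varepsilon_k$-balls cover $H_k$. Then $|S_k|\le b_k^{m+dk}$. Number its elements by $\iota(s)\in\{1,\dots,|S_k|\}$. For each $g\in S_{k+1}$, fix a decomposition
$$g=g^\flat+a_k(\rho(g)),\qquad g^\flat\in H_k,\quad|\rho(g)|<2/3.$$
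The *table* $T_k$ records $|S_k|$, $|S_{k+1}|$ and three further items.

**Steps.** For $1\le i\le d$, it records a partial function $\delta_i(g,g')$ on $S_{k+1}^2$. This function is defined if $\|g'-g-a_{k+1}(e_i)\|_{k+1}\le10\varepsilon_{k+1}$, and undefined if that norm is at least $11\varepsilon_{k+1}$. Either choice is permitted in between. When it is defined, (B1) shows that $\rho(g)-\rho(g')$ is within $12\varepsilon_{k+1}$ of some $j\in\{-1,0,1\}^d$. We set $\delta_i(g,g')=N_ke_i+j$.

**Distances.** It records data for computing rational numbers $\Delta(g,u,s)$, for $g\in S_{k+1}$, $s\in S_k$ and integer vectors $|u|\le N_k$, such that
$$\big|\Delta(g,u,s)-\|g^\flat+a_k(u)-s\|_k\big|\le\varepsilon_{k+1}.\tag{2}$$
To obtain these, take a $2\varepsilon_{k+1}^2$-dense set $E\subset a_k(\mathbb Z^d)$ of size at most $b_{k+1}^{2(m+dk)}$. Tabulate approximations in $E$ to each $g^\flat$, to each $\pm a_k(2^je_i)$ with $2^j\le N_k$, and to each sum of two elements of $E$. Also tabulate the distances between $E$ and $S_k$ to within $\varepsilon_{k+1}^2$. The binary expansion of $u$ then gives $\Delta$ in $O(\log N_k)$ look-ups, with error $O(\varepsilon_{k+1}^2\log N_k)$.

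**A weight.** It records a rational $\omega>0$ with $\omega|S_k|\le\varepsilon_k/10$ such that the closed set
$$Z_k=\{h\in H_k:\ \text{two of the numbers }\|h-s\|_k+\omega\iota(s),\ s\in S_k,\text{ differ by at most }12\varepsilon_{k+1}\}$$
has Haar measure less than $\varepsilon_k$. To find one, try $\omega=25j\varepsilon_{k+1}$ for $1\le j\le2b_k|S_k|^2$. Given $h$ and $s\ne s'$, at most one $j$ makes the two numbers that close. So the average measure of $Z_k$ is at most $\varepsilon_k/2$.

All these choices can be made effectively. Each $H_k$ is the kernel of an integer matrix, and $a_k$ and the norms are computable. We only need to certify strict inequalities, coverings of $H$ or $H_k$ by finitely many open balls, and strict upper bounds on the measure of $Z_k$. Each of these is semidecidable. Fix an algorithm that, given $L$, prints $T_0,T_1,\dots$. **We need no bound on its running time.**

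The list $(T_0,\dots,T_k)$ has length $b_{k+1}^{O(k+1)}\le\sqrt{n_k}$. We call it the *true advice* of level $k$. An *advice* is any list with the same format and size bounds, with arbitrary entries in the appropriate ranges. In particular, its steps lie in $N_ke_i+\{-1,0,1\}^d$. A level-$k$ advice is *refuted* if it disagrees with a table printed during the first $k$ steps of the algorithm.

## 4. The tiles

A Wang tile is a $2d$-tuple of colors, one for each face of a unit cube. We define tile sets $\tau_k$ whose colors are strings of $n_k$ bits. They depend on a deterministic one-tape Turing machine $\pi$, with description of length at most $L$, which is chosen in §4.4.

Fix $k$, and write $N=N_k$ and $W=W_k$. The definitions in this section apply to an arbitrary advice $w$, with $S_k$ and $S_{k+1}$ regarded as sets of indices. Points of $\mathbb Z^d$ are called *cells*.

### 4.1 Grids

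A *grid* is a pair of maps $c:\mathbb Z^d\to\mathbb Z^d$ and $g:\mathbb Z^d\to S_{k+1}$ such that
$$c(v+e_i)-c(v)=\delta_i(g(v),g(v+e_i))\quad\text{for all }v,i.$$
We call $c(v)$ a *site* and $g(v)$ its *mark*. We have
$$|c(v)-c(v')-N(v-v')|\le d|v-v'|.\tag{3}$$
Every cell is within $N/2+d$ of a site. Indeed, take a site nearest to it in the $\ell^1$ norm. If a coordinate differed by more than $N/2+d$, a neighboring site would be nearer.

A set of cells marked by elements of $S_{k+1}$ comes from a grid if and only if:

- **(G1)** every cell is within $N$ of a marked cell;
- **(G2)** marked cells are at least $3N/4$ apart;
- **(G3)** for each marked cell $(p,g)$ and each $i$, there are marked cells $(p',g')$ and $(p'',g'')$ with $p'-p=\delta_i(g,g')$ and $p-p''=\delta_i(g'',g)$.

Necessity is clear. Conversely, (G2) and (G3) give $d$ successor bijections, and these commute by (G2). An orbit of the resulting $\mathbb Z^d$-action is a grid. It is $(N/2+d)$-dense, so by (G2) it contains every marked cell. The grid is unique up to translation of the index $v$.

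The *parent* of a cell $q$ is the index $v$ of the nearest site in the sup norm, and its *offset* is $u=q-c(v)$. Ties are broken lexicographically by offset. By (3),
$$\text{cells at distance at most }r\text{ have parents at distance at most }r/2+2.\tag{4}$$

### 4.2 Hardware

The *board* of $v$ is $c(v)+[0,W]^2\times\{0\}^{d-2}$. It must carry a space-time diagram of $\pi$ in which the head stays on the board and is in an accepting state in the top row. A halted configuration is repeated in later rows. The input consists of $2d$ arbitrary strings of $n_{k+1}$ bits, one for each direction $\pm e_i$, followed by the prescribed string $(\pi,L,k+1,w,g(v))$.

A *wire* joins bit $j$ of the $+e_i$ string of $v$ to bit $j$ of the $-e_i$ string of $v+e_i$. It first makes $j$ steps in direction $-e_2$, and then corrects coordinates $1,2,\dots,d$ in turn. It carries one bit, constant along its length and equal to the input bit at each end.

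A cell lies on at most $d+1$ wires between two given boards, since on each of the $d+1$ legs one coordinate determines $j$. The *symbol* of a cell lists its diagram entry, if any, and the bits of the wires through it, ordered lexicographically by their starting points. Cells outside the boards and wires are blank. These requirements are the *hardware rules*. Each involves only cells in a cube of radius $1$.

All boards and wires lie within $W$ of the segments $c(v)+[0,N]e_i$. Call a cell *active* if at most one coordinate of its offset exceeds $2W$ in absolute value. From (3) we obtain:

- **(H1)** All hardware within $3N/4$ of $c(v)$ belongs to the board of $v$ or to wires attached to that board.
- **(H2)** There is no hardware within distance $1$ of an inactive cell.

A *view* from a cell $q$ consists of the advice, the marked cells within $3N$ of $q$, and the symbols within $1$ of $q$, with positions taken relative to $q$. An abstract view, which need not come from a grid, is *legal* if:

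- its advice is not refuted;
- it satisfies (G2), satisfies (G1) at $q$, and satisfies (G3) at the marked cells within $N$ of $q$;
- its symbols obey all visible rules for the hardware attached to the parent of $q$.

### 4.3 Slots and labels

Let $Q=[-5,5]^d\cap\mathbb Z^d$. The *slots* of $v$ are the sets $c(v)+Wj+Q$, for integer vectors $j\in[W^7,2W^7)^d$. They are far from all active cells.

The vector $j$ amounts to a string of $7d\log W$ bits. We read it as an *address* $(\gamma,V)$, where $\gamma\in S_k^Q$, and $V$ is either "none" or a legal active view with advice $w$.

To specify an active view occurring in a grid, it suffices to give its offset, the marks on $v+Q$ where $v$ is its parent, and its symbols. The offset takes $(d+9)\log W+O(1)$ bits. The other data, together with $\gamma$, take fewer than $\frac12\log W$ bits. Since $d+10<7d$, **every pair $(\gamma,V)$ with $V$ "none" or a legal active view from a grid is an address.** Strings that do not describe a valid pair are read as a fixed pair $(\gamma_0,\text{none})$.

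Now consider a cell with offset $u$ whose parent has mark $g$. Its *default label* is the $s\in S_k$ minimizing
$$\Delta(g,u,s)+\omega\iota(s),$$
with ties broken by index. Its *label* is its default label, with one exception. If the cell is at position $j\in Q$ in a slot with address $(\gamma,V)$, and $\Delta(g,u,\gamma(j))\le4\varepsilon_k$, then its label is $\gamma(j)$. This also defines the label of any legal view.

The center of a slot with address $(\gamma,V)$ is a *hole* if $V\neq\text{none}$ and the center has the same label as $V$. In that case $V$ is its *guest*, and its $2d$ neighbors are its *guards*.

### 4.4 Colors

Given a view, the *original color* of the face between $q$ and $q+e_i$ records the advice and all data visible from both cells, relative to $q$. It fits in $n_k$ bits. The original colors of two opposite faces determine the view.

For each legal view $V$ that is not the view of a hole, define a tile $t(V)$. It has the original colors of $V$, except that a guard's face toward its hole receives the matching color of the guest. Let $\tau_k$ be the set of all these tiles. Thus a hole is meant to be filled by the tile of its guest.

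Call the color of the face between $q$ and $q+e_i$ *inner* if it shows a marked cell $p$ such that every coordinate of $q-p$ has absolute value in $[W^7,W^9]$. Original colors of cells within distance $1$ of a slot center are inner. Colors of active views are not, since $d\ge2$. In particular, **an inner color on a tile is always original.**

It follows that $t(V)$ determines $V$. A tile with no inner color is not a guard, so all its colors are original. Otherwise an inner color reveals the offset, and hence the only face that could have been changed. In both cases we know two opposite original colors. Define the label of $t(V)$ to be that of $V$.

There is a single machine that, given $2d$ colors and $(\pi,L,k,w^-,s)$, decides whether the colors form a tile of $\tau_k$ with label $s$ and with advice extending $w^-$. It runs in time $n_k^C$, with $C$ independent of $\pi$, $L$ and $k$. Indeed, it handles a bounded number of views using table look-ups, arithmetic on $O(\log N_k)$-bit coordinates, single transitions of $\pi$, and $k$ steps of the table algorithm.

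**Take $\pi$ to be this machine.** Then take $L$ larger than its description, large enough for our estimates, and such that $n_{k+1}^C<W_k$ for all $k$.

### 4.5 Simulation

**Lemma 2.**

(a) *Every $\tau_k$-tiling arises from an unrefuted advice, a grid $(c,g)$ and correct hardware, by placing at each non-hole the tile of its view and at each hole the tile of its guest. The board inputs form a $\tau_{k+1}$-tiling with labels $g$, whose advice extends the given one.*

(b) *Suppose we have a grid $(c,g)$ and a $\tau_{k+1}$-tiling of a set $F$ with labels $g|_F$, both with true advice. Then the cells with parent in $F$ have a $\tau_k$-tiling with true advice, in which each tile has the label of its cell.*

*Proof.* (a) The advice is constant because every color contains it. Call a cell $z$ *guarded* if a neighboring tile is a guard pointing to $z$.

Start from that guard and move through the shell $\{q:|q-z|=1\}$, which is connected through faces. Inductively, each color crossed is inner, hence original on both sides. So all views in the shell show the same parent site with the same mark. All $2d$ neighbors of $z$ are therefore guards with the same guest, and the tile at $z$ is the tile of that guest.

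The offset of a cell in the shell determines $z$. Hence the radius-$1$ cubes around distinct guarded cells are disjoint. In any cube of radius at least $1$, the unguarded cells are thus connected through faces, since a path can go around each guarded cell.

Faces between unguarded cells have original colors on both sides. Consequently, all unguarded cells that see a given mark or symbol agree about it. Their views glue to a global marking and a global field of symbols. Legality gives (G1)–(G3) and, with (H1), the hardware rules.

A guarded cell is a hole of this grid, as its guards show. An unguarded cell is not a hole, because views of holes give no tiles. This proves the first assertion. The second follows from the accepting computations and the wires.

(b) Fill in the boards of $F$ and their attached wires from the given tiles. By (H1), each cell with parent in $F$ has a well-defined legal view. Place tiles as in (a). They match by construction, and a hole has the same label as its guest. ∎

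Let $X$ be the SFT of all $\tau_0$-tilings. By Lemma 2, each $x\in X$ gives a *tower*: tilings $x_0=x,x_1,\dots$ with labelings $g_k:\mathbb Z^d\to S_k$ and grids $(c_k,g_{k+1})$. The tower is unique up to translating each level $k\ge1$. If we require the parent of $0$ to be $0$ at every level, it depends continuously on $x$.

**All advice in a tower is true.** A false table would be inherited by all higher levels and eventually refuted. From now on we use only true advice.

## 5. The factor map

A labeling $g:\mathbb Z^d\to S_k$ *$\eta$-tracks* $h\in H_k$ on a set $F$ if
$$\|g(q)-h-a_k(q)\|_k\le\eta\qquad(q\in F).$$

**Lemma 3.** *Let $(c,g)$ be a level-$k$ grid. Suppose $g$ $\eta$-tracks $h\in H_{k+1}$ on a box $F$, possibly all of $\mathbb Z^d$, where $\eta\le50d\,\varepsilon_{k+1}$. Then $h=h'+a_k(t)$ for some $h'\in H_k$ and $t\in\mathbb R^d$ such that, for all $v\in F$,*
$$|c(v)+\rho(g(v))-t-D_kv|\le\eta,\qquad\|g(v)^\flat-h'-a_k(c(v))\|_k\le\eta.\tag{5}$$
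*On the cells with parent in $F$, the labels $5\varepsilon_k$-track $h'$ and the default labels $3\varepsilon_k$-track $h'$.*

*Conversely, any $g$ that $5\varepsilon_{k+1}$-tracks a point on $\mathbb Z^d$ is the marking of a grid.*

*Proof.* Write $g(v)-h-a_{k+1}(v)=e(v)+a_k(s(v))$, with $e(v)\in H_k$ and $\|e(v)\|_k,|s(v)|\le\eta$. Put
$$t(v)=c(v)+\rho(g(v))-D_kv-s(v).$$
Then
$$h=\big(g(v)^\flat-e(v)-a_k(c(v))\big)+a_k(t(v)).$$
So $t(v)\equiv\theta_k(h)\pmod{\mathbb Z^d}$. By (B1) and the definition of $\delta_i$, neighboring values of $t(v)$ differ by less than $1$. Hence $t(v)$ is constant on $F$, which gives (5).

For $q=c(v)+u$, the point $g(v)^\flat+a_k(u)$ is therefore within $\eta$ of $h'+a_k(q)$. By (2), it is within $2.1\varepsilon_k+2\varepsilon_{k+1}$ of the default label, and within $4\varepsilon_k+\varepsilon_{k+1}$ of the label. The tracking claims follow.

For the converse, all the steps $\delta_i(g(v),g(v+e_i))$ are defined. Choose $t\equiv\theta_k(h)$ and put $c(v)=t+D_kv+s(v)-\rho(g(v))$. This vector is integral. Its increments differ from the prescribed steps by $O(\varepsilon_{k+1})$, so they equal those steps. ∎

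**Lemma 4.** *$X$ is nonempty.*

*Proof.* Fix $n\ge1$, and choose $g_{n+1}$ that $2\varepsilon_{n+1}$-tracks $0$. Lemma 3 gives successively grids $(c_k,g_{k+1})$ with cell labels $g_k$, for $k=n,\dots,0$.

At level $n$, choose an inactive cell far from the slots. With blank symbols its view is legal, so it gives one tile with the correct label. Apply Lemma 2(b) repeatedly. At level $n-1$, the tiled set contains a cube of radius $\lfloor N_{n-1}/3\rfloor$. By (4), so does the tiled set at every lower level. Let $n\to\infty$ and use compactness. ∎

**Lemma 5.** *Each tower has a unique sequence $(h_k,t_k)\in H_k\times\mathbb R^d$ such that, for every $k$:*

- *$h_{k+1}=h_k+a_k(t_k)$;*
- *$g_k$ $5\varepsilon_k$-tracks $h_k$ on $\mathbb Z^d$;*
- *(5) holds on $\mathbb Z^d$ for $(c_k,g_{k+1})$, with $h'=h_k$, $t=t_k$ and $\eta=5\varepsilon_{k+1}$.*

*Proof.* Take a finite box at level $k$, then the smallest box containing its parents, and so on. By (4), at some level $n>k$ we reach a box of diameter at most $4$. The steps between adjacent marks are defined, so on this box $g_n$ $44d\,\varepsilon_n$-tracks some point. Descending with Lemma 3, we find that $g_k$ $5\varepsilon_k$-tracks a point on the original box. By compactness, it $5\varepsilon_k$-tracks a point on all of $\mathbb Z^d$.

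Now start from such a point at an arbitrary level $n$, and descend with $F=\mathbb Z^d$. This gives the required sequence up to level $n$, with $|t_k-c_k(0)|\le1$. A diagonal limit gives the whole sequence.

For two such sequences, (5) gives $|t_k-t_k'|\le10\varepsilon_{k+1}$. By (1), the numbers $\|h_k-h_k'\|_k$ are then nondecreasing in $k$. They are also at most $10\varepsilon_k$, so they all vanish. Since $a_k$ is injective, $t_k=t_k'$. ∎

Define $f(x)=h_0$. By uniqueness, $f$ does not depend on the indexing of the higher levels, and it intertwines the shift with $R_A$. The conditions of Lemma 5 are closed and $|t_k-c_k(0)|\le1$, so $f$ has closed graph and is continuous. It is onto because $R_A$ is minimal.

## 6. Minimality

**Lemma 6.** *In every tower, for every $h\in H_k$, there is a $v$ with $\|g_{k+1}(v)^\flat-h\|_k\le6\varepsilon_{k+1}$.*

*Proof.* The points $h_{k+1}+a_{k+1}(v)$ are dense in $H_{k+1}$. By (B2) and tracking, some mark $g$ satisfies $\|g-h\|_{k+1}\le6\varepsilon_{k+1}$. Write $g=h+e+a_k(s)$ with $\|e\|_k,|s|\le6\varepsilon_{k+1}$. Since $\rho(g)\equiv s$ and $|\rho(g)|<2/3$, we have $\rho(g)=s$. Hence $g^\flat=h+e$. ∎

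The *block* at a level-$k$ cell $q$ is the pattern of labels on $q+Q$. The *germ* at $q$ is this block together with the tile $x_k(q)$.

The block at a level-$(k+1)$ cell $v$ determines the marked cells within $4N_k$ of $c_k(v)$, relative to that site. The tile at $v$ determines the contents of its board and attached wires. So (H1) and (H2) give:

> **(D)** The germ at $v$ determines the level-$k$ germ at $c_k(v)+u$, for every $|u|\le2N_k/3$. If that cell is inactive, the block at $v$ suffices.

**Lemma 7.** *$X$ is minimal.*

*Proof.* We show that any label, block, germ or finite pattern occurring in one tower occurs at the same level in every tower.

*Labels.* Given $s\in S_k$, apply Lemma 6 with $h=s$. At the cell $c_k(v)$, the expression minimized by the default label is at most $7\varepsilon_{k+1}+\varepsilon_k/10$ for $s$. It is at least $\varepsilon_k-7\varepsilon_{k+1}$ for every other element of $S_k$. This cell is in no slot, so its label is $s$.

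*Blocks.* Let $\gamma$ be the block at $q$. If $q+Q$ meets a slot, all its cells have the same parent. Then $\gamma$ is determined by the offset of $q$ and a single mark, and that mark occurs in every tower.

Otherwise $\gamma$ consists of default labels. By (5) and the estimate in Lemma 3, it $3\varepsilon_k$-tracks some $h\in H_k$ on $Q$. Take any slot with an address of the form $(\gamma,V)$, and let $u_0$ be the offset of its center. In any tower, Lemma 6 gives a mark $g$ with $g^\flat$ within $6\varepsilon_{k+1}$ of $h-a_k(u_0)$. Then
$$\Delta(g,u_0+j,\gamma(j))\le3\varepsilon_k+7\varepsilon_{k+1}\le4\varepsilon_k\qquad(j\in Q).$$
So at this site the chosen slot displays $\gamma$.

*Germs.* For an inactive cell, use (D) and the result for blocks at level $k+1$. Let $q$ be active, with block $\gamma$ and view $V$. Then $q+Q$ meets no slot. As just shown, every tower has a slot with address $(\gamma,V)$ that displays $\gamma$. Its center has label $\gamma(0)$, which is the label of $V$. The center is therefore a hole and carries the tile $t(V)$. It has the same germ as $q$.

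*Patterns.* By (D) and (4), the germs on a box of diameter $r$ are forced by the germs on a box of diameter at most $r/2+2$ one level up. Here the marks also determine the relative positions of the sites. When $r\le4$, a single germ one level up suffices. So every finite pattern of $X$ is forced by a single germ at some level, and occurs in every element of $X$. ∎

## 7. Almost every fiber is a point

For $\zeta\in H$, write $\zeta=\zeta_k+a_k(r_k)$ with $\zeta_k\in H_k$ and $r_k\in[0,1)^d$. If $\zeta$ is Haar distributed, then $\zeta_k$ is Haar distributed in $H_k$ and $r_k$ is uniform.

Suppose $f(x)=\zeta_0$. We can index the tower of $x$ so that $h_k=\zeta_k$ for all $k$. Indeed, if $h_k=\zeta_k$, then
$$\zeta_{k+1}-h_{k+1}\in\phi(\mathbb R^d)\cap H_{k+1}=a_{k+1}(\mathbb Z^d),$$
and we translate level $k+1$ accordingly. With this indexing, $t_k=r_k-D_kr_{k+1}$. By (5),
$$c_k(v)\text{ is the integer vector nearest to }r_k+D_k(v-r_{k+1})-\rho(g_{k+1}(v)).\tag{6}$$
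So the position of a site is determined by $\zeta$ and its mark.

Put $U=\{-1,0,1\}^d$. By (3) and (6), every level-$k$ cell in $U+Q$ has its parent $v$ in $U$, and has offset
$$N_k(r_{k+1}-v)+O(1).\tag{7}$$

Call $\zeta$ *$k$-good* if:

- all coordinates of $r_{k+1}$ and $r_{k+2}$ lie in $[\varepsilon_k,1-\varepsilon_k]$;
- $\zeta_{k+1}+a_{k+1}(q)\notin Z_{k+1}$ for all $q\in U+Q$.

This event has probability $1-O(\varepsilon_k)$. So almost every $\zeta$ is $k$-good for some $k$. Fix such $\zeta$ and $k$.

By (7), at levels $l=k$ and $l=k+1$, every offset coordinate of a cell in $U+Q$ exceeds $W_l^9$ in absolute value. These cells are inactive and lie in no slot.

In particular, $g_{k+1}(q)$ is the default label for $q\in U+Q$. By (2) and (5), the expression it minimizes is within $6\varepsilon_{k+2}$ of
$$\|\zeta_{k+1}+a_{k+1}(q)-s\|_{k+1}+\omega\iota(s),$$
where $\omega$ is the weight of level $k+1$. By goodness, these numbers are more than $12\varepsilon_{k+2}$ apart. So $\zeta$ determines $g_{k+1}$ on $U+Q$.

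By (6) and the inactive case of (D), $\zeta$ determines the level-$k$ germs on $U$. Applying (6) and (D) repeatedly, it determines the germs on $U$ at every lower level. In particular, it determines $x(0)$.

Thus, for almost every $z\in\mathbb T^m$, all elements of $f^{-1}(z)$ agree at the origin. Intersecting countably many translates of this full-measure set shows that almost every fiber is a point. This proves Proposition 1 and Theorem A. ∎

## 8. Proof of Theorem B

This section is independent of Sections 3–7.

### 8.1 Necessity

Let $\mathcal P$ be a polygonal Markov partition for $R_A$. By §2, the action is free, and $X_{\mathcal P}$ is minimal and has no finite orbit. Replacing each atom by the interior of its closure does not change the allowed patterns. Lift the partition to $\mathbb R^2$. An *edge* is a segment along which two different atoms meet; we use finitely many edges modulo $\mathbb Z^2$. Let $\Gamma=\mathbb Z^2+A\mathbb Z^2$.

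**Lemma 8.** *If a line $\xi$ through $0$ is parallel to an edge, then $\Gamma\cap\xi$ has rank at least $2$.*

*Proof.* Otherwise $\Gamma\cap\xi$ is discrete. Choose $z$ on the edge, outside all $\Gamma$-translates of vertices and of edges not parallel to $\xi$. For each edge $I$, the set of $\gamma\in\Gamma$ with $z+\gamma\in I$ is a bounded subset of a coset of $\Gamma\cap\xi$, so it is finite. By freeness, $z+An$ lies on an edge for only finitely many $n$.

Approaching $z$ from the two sides of its edge therefore gives two configurations of $X_{\mathcal P}$ that differ on a finite nonempty set. Since $X_{\mathcal P}$ is an SFT, a sufficiently large square pattern of the first can be replaced by the corresponding pattern of the second at any family of disjoint occurrences. By minimality, occurrences have bounded gaps. So there are at least $2^{cr^2}$ patterns of size $r\times r$, for some $c>0$ and all large $r$.

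But these patterns are determined by the chambers of an arrangement of $O(r^2)$ lines, so their number is $O(r^4)$. This is a contradiction. ∎

**Lemma 9.** *There is no linear coordinate system in which all edges have rational direction.*

*Proof.* Suppose there is one. In these coordinates, let $\Lambda\mathbb Z^2$ be the period lattice, so that the translations are $\Lambda'n$ with $\Lambda'=\Lambda A$.

Cut the torus into finitely many small axis-parallel rectangles, and cut these along the lines supporting the edges. This gives convex polygons $K_i$, each inside one atom, whose lattice translates tile the plane. Each is defined by inequalities $\ell>c$, with $\ell$ a rational linear form.

Let $E$ be the $\mathbb Q$-span of $1$, these constants $c$, and the entries of $\Lambda$ and $\Lambda'$. Let $\psi:E\to\mathbb Q$ be a $\mathbb Q$-linear map with $\psi(1)=1$, close to the inclusion $E\subset\mathbb R$. Applying $\psi$ to constants and entries gives polygons $K_i^\psi$ and rational matrices $\psi\Lambda$ and $\psi\Lambda'$.

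Choose $r$ such that $X_{\mathcal P}$ is defined by its patterns on $[-r,r]^2$. Choose a square $B$ with rational corners that contains fundamental parallelograms for $\Lambda$ and all nearby matrices. Consider the polygons
$$K_i+\Lambda p-\Lambda'n,\qquad p\in\mathbb Z^2,\ |n|\le r.$$
Outside a fixed finite family, neither they nor their small deformations meet $B$. Form the arrangement of lines supporting this finite family and $B$.

By Fourier–Motzkin elimination, the solvability of a system of strict inequalities with rational left sides depends only on the signs of finitely many rational combinations of its constants. If $\psi$ is close enough to the inclusion, it preserves these signs, including zeros. So the chambers of the original and deformed arrangements correspond, and corresponding chambers lie in corresponding polygons.

Taking $n=0$, the polygons $K_i^\psi+(\psi\Lambda)p$ tile $B$, and hence the plane. Give them the labels of the original polygons. Taking $|n|\le r$, the coding of a generic orbit $z+(\psi\Lambda')n$ has only allowed patterns on $[-r,r]^2$ and its translates. It therefore belongs to $X_{\mathcal P}$. Both matrices are rational, so this coding has a finite orbit, a contradiction. ∎

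Any three directions can be made rational by a linear change of coordinates. By Lemma 9, there are at least four edge directions. Send three of them to the two axes and the diagonal. Some other edge then has irrational slope $s$.

The $\mathbb Q$-span of $\Gamma$ has dimension at most $4$. Lemma 8 for the axes shows that it equals $U_1\times U_2$, where $U_1,U_2\subset\mathbb R$ have dimension $2$ over $\mathbb Q$. Lemma 8 for the diagonal gives $U_1=U_2$, and for the slope $s$ it gives $sU_1=U_1$.

So $s$ is quadratic and $U_1=c\,\mathbb Q(s)$ for some $c\neq0$. The matrices $\Lambda$ and $\Lambda'$ for these coordinates have entries in $U_1$. Hence $A=\Lambda^{-1}\Lambda'$ has entries in $\mathbb Q(s)$.

### 8.2 Sufficiency for $A=\alpha I$

Let $\alpha>0$ be irrational with $\alpha^2\in\mathbb Z$. Partition the unit square according to the value of
$$\big(\lfloor u+\alpha\rfloor,\ \lfloor v+\alpha\rfloor,\ \lfloor u+v\rfloor,\ \lfloor v-\alpha u\rfloor\big).$$
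The interiors of the level sets form a polygonal partition $\mathcal P$. The first two entries give Sturmian codings of $u$ and $v$, so the sets $C_r(x)$ shrink to points. We show that $X_{\mathcal P}$ is an SFT.

For $z\in\mathbb R^2$, put
$$\ell_1=z_1,\quad\ell_2=z_2,\quad\ell_3=z_1+z_2,\quad\ell_4=z_2-\alpha z_1,\qquad s_j(k)=\lfloor\alpha k+\ell_j(z)\rfloor.$$
The coding of a generic $z$ is
$$x(p,q)=\big(s_1(p+1)-s_1(p),\ \ s_2(q+1)-s_2(q),\ \ s_3(p+q)-s_1(p)-s_2(q),\ \ s_4(s_1(p)+q)-\alpha^2p-s_2(q)\big).\tag{8}$$
For $u,v\in[0,1)$ we have $\lfloor u+v\rfloor\in\{0,1\}$ and $\lfloor v-\alpha u\rfloor\le0\le\lfloor v+\alpha(1-u)\rfloor$. Therefore
$$s_3(p+q)-s_1(p)-s_2(q)\in\{0,1\},\tag{9}$$
$$s_4(s_1(p)+q)\le\alpha^2p+s_2(q)\le s_4(s_1(p)+q+1).\tag{10}$$

Let $Y$ be the set of configurations $x=(x^1,\dots,x^4)$ on the same alphabet that have the form (8) for *some* integer sequences $s_j$ satisfying (9) and (10).

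This is an SFT. The sequences $s_1,s_2$ exist if $x^1$ is independent of $q$ and $x^2$ is independent of $p$; their additive constants are arbitrary. The sequence $s_3$ exists if $x^3+s_1+s_2$ is invariant under $(p,q)\mapsto(p+1,q-1)$. The sequence $s_4$ exists if $x^4+\alpha^2p+s_2$ is invariant under $(p,q)\mapsto(p+1,q-x^1(p,q))$. These conditions, and (9) and (10), have bounded range.

Hence $X_{\mathcal P}\subset Y$. Let $x\in Y$. We prove $x\in X_{\mathcal P}$ in three steps.

*The slope.* By (9), the sequences $s_1,s_2,s_3$ differ by bounded amounts and are additive up to bounded error. So each equals $\beta k+O(1)$, for a common $\beta\ge0$. Setting $p=0$ in (10) gives $s_4(k)=\beta k+O(1)$. Setting $q=0$ then gives $\beta^2=\alpha^2$. So $\beta=\alpha$.

*The intercepts.* For $j\le3$, let $z_j$ be the supremum of $s_j(k)-\alpha k$, and let $o_j$ be its supremum minus its infimum. Irrationality gives $o_j\ge1$. In (9), any two of $p$, $q$ and $p+q$ can be chosen independently. This gives
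$$o_1+o_2\le o_3+1,\qquad o_1+o_3\le o_2+1,\qquad o_2+o_3\le o_1+1.$$
Adding these shows that every $o_j=1$. Taking suprema and infima in (9) now gives $z_3=z_1+z_2$.

Put $z=(z_1,z_2)$ and $E_j(k)=\alpha k+\ell_j(z)-s_j(k)$. For $j\le3$, the function $E_j$ has infimum $0$ and supremum $1$. Given any $k$ and $p$, apply (10) with $q=k-s_1(p)$. We obtain
$$E_4(k)\ge E_2(q)-\alpha E_1(p),\qquad E_4(k+1)\le E_2(q)+\alpha(1-E_1(p)).$$
Letting $E_1(p)$ approach $0$ and $1$, respectively, gives $0\le E_4\le1$.

*The boundary cases.* Call $j$ *singular* if $\ell_j(z)\in\mathbb Z+\alpha\mathbb Z$. If $j$ is not singular, $s_j$ is the limit of the sequences $\lfloor\alpha k+c\rfloor$ as $c\to\ell_j(z)$. If $j$ is singular, $E_j(k)\in\{0,1\}$ for exactly one $k$. Then $s_j$ is the limit from above or from below, and we give $j$ the sign $+$ or $-$ accordingly.

It suffices to find a direction on which the singular forms $\ell_j$ have these signs. Then $x$ is a limit of generic codings. If at most two indices are singular, such a direction exists because the forms are pairwise independent.

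If at least three are singular, then $z\in(\mathbb Z+\alpha\mathbb Z)^2$. After shifting $x$ and changing the additive constants, we may assume $z=0$. The sign of $j$ is then $+$ if $s_j(0)=0$, and $-$ if $s_j(0)=-1$. At the origin, (9) says that if signs 1 and 2 agree, sign 3 agrees with them. Likewise, (10) says that if signs 1 and 2 differ, sign 4 equals sign 2.

Exactly eight sign vectors satisfy these rules. They are the sign vectors of the eight sectors cut out by the lines $\ell_j=0$. So the required direction exists, and $X_{\mathcal P}=Y$.

### 8.3 Sufficiency in general

Write $A=A_0+\sqrt D\,A_1$, with $A_0,A_1$ rational and $D$ a positive nonsquare integer. The matrix $A_1$ is invertible. Otherwise some nonzero integer row vector $q$ would have $qA\in\mathbb Z^2$, contradicting minimality.

Choose a positive integer $l$ such that $G=lA_1^{-1}$ and $GA_0$ are integral, and put $\alpha=l\sqrt D$. Then $z\mapsto Gz$ is a finite covering of $\mathbb T^2$ intertwining $R_A$ with $R_{\alpha I}$.

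Refine the partition of §8.2 into the sets $C_r(x)$, with $r$ large. This is a higher-block recoding, so the partition remains polygonal and Markov, and its atoms have small diameter. Let $f$ be its factor map. The preimage of each atom under $G$ splits into $|\det G|$ small sheets with disjoint closures. These sheets form a polygonal partition $\mathcal P'$.

Let $Y'$ consist of the configurations of sheets that project into the SFT below and in which every adjacent pair is allowed. This is an SFT containing $X_{\mathcal P'}$.

Let $y\in Y'$ project to $x$. Let $z_n$ be the unique lift of $f(x)+\alpha n$ in the closure of the sheet $y(n)$. The element $z_{n+e_i}-z_n-Ae_i$ lies in the finite group $\ker G$. It is small because adjacent pairs are allowed, so it is zero. Hence $z_n=z_0+An$.

Points near $f(x)$ that realize a given finite pattern of $x$ therefore lift to points near $z_0$ that realize the corresponding pattern of $y$. Thus $Y'=X_{\mathcal P'}$. The sets $\overline{C_r(y)}$ shrink to $z_0$, so $\mathcal P'$ is a polygonal Markov partition for $R_A$. This proves Theorem B. ∎
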